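# Perron's extremal solutions of the Bernoulli problem are variational: a short elliptic proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abedin, Feldman and Stinson proved that Perron's smallest supersolution and largest subsolution of the one-phase Bernoulli problem are inner variational solutions and one-sided minimizers. Their proof passes through a semilinear parabolic approximation and the parabolic Bernoulli problem. We give a short, self-contained elliptic proof. We minimize the energy with an inf- or sup-convolution of the extremal solution as an obstacle. The minimizer separates from the obstacle, so it is stationary, and extremality forces it to converge to the extremal solution. The proof also removes a positivity assumption on the boundary data.

## 1. Introduction

Let $U\subset\mathbb R^d$, $d\ge2$, be a bounded open set with an exterior touching ball at each boundary point, for example a $C^2$ domain. Let $Q:\overline U\to(0,\infty)$ be Lipschitz. The Bernoulli problem and the Alt–Caffarelli energy [AC] are
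$$
\Delta u=0\ \text{ in }\{u>0\}\cap U,\qquad |\nabla u|=Q\ \text{ on }\partial\{u>0\}\cap U,
$$
$$
J(v;B)=\int_B|\nabla v|^2+Q^2\mathbf 1_{\{v>0\}} .
$$

### Definitions and statement

Write $\operatorname{spt}v=\overline{\{v>0\}}$. A $C^2$ function $\varphi$ is

- a *lower barrier* at $x$ if $\Delta\varphi(x)>0$, and either $\varphi(x)>0$ or $|\nabla\varphi(x)|>Q(x)$;
- an *upper barrier* at $x$ if $\Delta\varphi(x)<0$, and either $\varphi(x)>0$ or $|\nabla\varphi(x)|<Q(x)$.

A continuous $v\ge0$ is a *supersolution at $x$* if no lower barrier at $x$ satisfies $\varphi(x)=v(x)$ and $\varphi\le v$ near $x$. It is a *subsolution at $x\in\operatorname{spt}v$* if no upper barrier at $x$ satisfies $\varphi(x)=v(x)$ and $\varphi\ge v$ on $\operatorname{spt}v$ near $x$. The subsolution condition is vacuous outside $\operatorname{spt}v$. A *viscosity solution* satisfies both conditions at every point.

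We may always replace $\varphi$ by its quadratic Taylor polynomial $\mp\varepsilon|\cdot-x|^2$, so that it is smooth and the touching is strict. Hence these definitions agree with those of [AFS].

A function $g\in C^2(\overline U)$ is a *smooth strict subsolution* (resp. *supersolution*) if it is a lower (resp. upper) barrier at every point of $\{g\ge0\}$. This covers all the data allowed in [AFS]. We consider two cases.

**Case S (smallest supersolution).** Here $g$ is a smooth strict subsolution, $\mathcal S$ is the set of $v\in C(\overline U)$ that are supersolutions in $U$ with $v\ge g_+$, and $u=\inf_{v\in\mathcal S}v$.

**Case L (largest subsolution).** Here $g$ is a smooth strict supersolution, $\mathcal S$ is the set of $v\in C(\overline U)$ that are subsolutions in $U$ with $v\le g_+$, and $u=\sup_{v\in\mathcal S}v$.

For a function $v$, an indicator function $\chi$ and a vector field $\xi$, put
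$$
\delta J(v,\chi)[\xi]=\int\big(|\nabla v|^2+Q^2\chi\big)\operatorname{div}\xi-2\nabla v\cdot D\xi\,\nabla v+\chi\,\nabla(Q^2)\cdot\xi .
$$

**Theorem 1.** *In both cases $u\in C(\overline U)$, $u=g_+$ on $\partial U$, $u$ is locally Lipschitz in $U$, and $u$ is harmonic in $\{u>0\}\cap U$. Moreover:*

*(i) $u$ is a viscosity solution in $U$.*

*(ii) $u$ is an inner variational solution: $\delta J(u,\chi)[\xi]=0$ for all $\xi\in C^{0,1}_c(U;\mathbb R^d)$, where $\chi=\mathbf 1_{\{u>0\}}$ in Case S and $\chi=\mathbf 1_{\operatorname{spt}u}$ in Case L.*

*(iii) $u$ is a downward minimizer (Case S) or an upward minimizer (Case L) near each free boundary point. That is, each point of $\partial\{u>0\}\cap U$ is the center of a ball $B\Subset U$ such that $J(u;B)\le J(v;B)$ for all $v\in u+H^1_0(B)$ with $0\le v\le u$ (Case S) or $v\ge u$ (Case L).*

### Previous work

Theorem 1 is the main theorem of Abedin, Feldman and Stinson [AFS, Theorem 1.1]. They assume in addition that $\partial U$ is $C^2$ and, in Case S, that $g>0$ on $\partial U$. Part (i) is in the tradition of Caffarelli's Perron method [C], [CS, Chapter 6]. Part (iii) is proved in [AFS] by minimizing $J$ with $u$ as an obstacle.

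The difficult part is (ii), which makes Weiss's monotonicity formula [W] available. To our knowledge its only proof is the one in [AFS]. That proof constructs well-prepared solutions of a semilinear heat equation and establishes uniform gradient and boundary estimates for them. It then takes three successive limits: the sharp-interface limit, the long-time limit, and a limit in shifted data. It uses Kim's parabolic comparison principle [K], the compactness theorem for inner variational solutions and, in Case L, the structure theory of Kriventsov and Weiss [KW].

### What is new

We prove Theorem 1 without any of these tools and without the extra hypotheses. We use only textbook facts about harmonic functions and $H^1$, and no result on free boundary problems is assumed.

The new argument, in Section 5, treats both cases together. In Case L it runs as follows. Minimize the energy in a small ball among functions lying above
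$$
\psi_r(x)=(1+Kr)\max_{\overline B_r(x)}u .
$$

1. For $r>0$, the free boundary of the minimizer $w_r$ cannot touch that of $\psi_r$. Hence $w_r$ is stationary under inner variations.
2. For $r=0$, extremality implies that $u$ is the *only* minimizer of the limiting energy.
3. Therefore $w_r\to u$ with convergence of energies, and $u$ is stationary.

A limit of subsolutions need not be a subsolution, which is why [AFS] needs [KW]. We avoid this difficulty by passing the minimality of $w_r$ to the limit instead.

Several ingredients are known. The case $r=0$ is the argument of [AFS] for (iii), applied here to a slightly modified energy. Sup- and inf-convolutions are standard in Caffarelli's theory [CS]. De Silva [D] and Feldman [F] constructed solutions by minimizing between strict sub- and supersolutions. Our contribution is to use convolutions of $u$ itself as obstacles and to identify the limit by uniqueness. Sections 2–4 contain short proofs of the auxiliary facts.

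## 2. Barriers

We use three elementary properties of the definitions.

**(a)** A supersolution is superharmonic where it is positive. A subsolution is subharmonic where it is positive, and hence everywhere, since it is nonnegative. Conversely, $v$ is a supersolution at $x$ if it is superharmonic near $x$, and a subsolution at $x$ if it is positive and subharmonic near $x$.

**(b)** Let $w(x)=v(x)$. If $w\le v$ and $v$ is a supersolution at $x$, then so is $w$. If $w\ge v$, $x\in\operatorname{spt}v$, and $v$ is a subsolution at $x$, then so is $w$. Indeed, a barrier touching $w$ would touch $v$. In particular, $\mathcal S$ is closed under minima in Case S and under maxima in Case L.

**(c)** Let $v_k\to v$ uniformly. If the $v_k$ are supersolutions, so is $v$. If the $v_k$ are subsolutions and $v_k\le v$, then $v$ is a subsolution.

For the last claim, suppose an upper barrier $\varphi$ touches $v$ strictly at $x$, and let $D$ be a small closed ball about $x$. Let $v_k-\varphi$ attain its maximum $c_k$ over $D\cap\operatorname{spt}v_k$ at $x_k$. We have $\operatorname{spt}v_k\subset\operatorname{spt}v$, and each point of $\{v>0\}$ eventually lies in $\operatorname{spt}v_k$. So $c_k\to0$ and $x_k\to x$. For large $k$, $\varphi+c_k$ is then an upper barrier touching $v_k$ at $x_k$, a contradiction. For supersolutions, minimize $v_k-\varphi$ over $D$ instead.

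For $0<r<R$ set
$$
\Gamma_{r,R}(y)=\frac{|y|^{-d}-R^{-d}}{r^{-d}-R^{-d}},\qquad \ell(r,R)=(R-r)\Big(\frac Rr\Big)^{d+1}.
$$
Then $\Delta\Gamma_{r,R}>0$ away from the origin, and $\Gamma_{r,R}=1$ on $\partial B_r$. On $\partial B_R$ we have $\Gamma_{r,R}=0$ and, by the mean value theorem, $|\nabla\Gamma_{r,R}|\ge1/\ell(r,R)$. Comparing normal derivatives on $\partial B_R$ gives:

**(d)** If $m\ge\ell(r,R)\max Q$, then $m\,\Gamma_{r,R}(\cdot-x)_+$ is a subsolution in $U\setminus\{x\}$.

**Lemma 2 (growth).** *Let $0<r<R$. If $v$ is a supersolution near $\overline B_R(x)$ and has a zero in $\overline B_R(x)$, then*
$$
\min_{\overline B_r(x)}v\le\ell(r,R)\max_{\overline B_R(x)}Q .
$$

*Proof.* Let $m$ be the minimum, and assume $m>0$. The right side increases with $R$. So we may shrink $R>r$ until $v>0$ in $B_R(x)$ and $v(y)=0$ for some $y\in\partial B_R(x)$. The function $m\Gamma_{r,R}(\cdot-x)$ lies below $v$ in the annulus, by the maximum principle, and is negative outside $\overline B_R(x)$. It therefore touches $v$ from below at $y$, and so $m/\ell(r,R)\le Q(y)$. ∎

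The next lemma is a form of the comparison principle for sup-convolutions; compare [CS] and [F, Section 2]. It follows directly from Lemma 2, which is asymptotically sharp on thin annuli.

**Lemma 3 (separation).** *Let $a$ be a subsolution near $x_0\in\operatorname{spt}a$, and let $b$ be a supersolution near $\overline B_r(x_0)$, where $r>0$. Suppose that $\lambda Q(x_0)>\max_{\overline B_r(x_0)}Q$ and*
$$
\lambda a(x)\le\min_{\overline B_r(x)}b\qquad\text{for all $x$ near }x_0 .
$$
*Then $b>0$ on $\overline B_r(x_0)$.*

*Proof.* Suppose $b(y)=0$ with $|y-x_0|\le r$, and put $s(x)=|x-y|-r$. Near $x_0$ we have $a=0$ on $\{s\le0\}$, so $s\ge0$ on $\operatorname{spt}a$. In particular $s(x_0)=0$. If $x$ is near $x_0$ and $s(x)>0$, Lemma 2 with $R=r+s(x)$ gives
$$
a(x)\le\Big[\lambda^{-1}(R/r)^{d+1}\max_{\overline B_R(x)}Q\Big]\,s(x).
$$
As $x\to x_0$, the bracket tends to a limit smaller than $Q(x_0)$. Hence $a\le qs$ on $\operatorname{spt}a$ near $x_0$, for some $0<q<Q(x_0)$. For $q<q'<Q(x_0)$ and $M$ large, $q's-Ms^2$ is an upper barrier touching $a$ at $x_0$. This is a contradiction. ∎

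## 3. The extremal function belongs to its class

**Proposition 4.** *In both cases $u\in\mathcal S$, $u=g_+$ on $\partial U$, $u$ is locally Lipschitz in $U$, and $u$ is harmonic in $\{u>0\}\cap U$.*

*Proof.* We use the usual Lipschitz criterion. Let $v\ge0$ be bounded, with $\{v>0\}\cap U$ open and $v$ harmonic there. Suppose that
$$
v(x)\le C\rho\quad\text{whenever}\quad 0<\rho:=\operatorname{dist}(x,\{v=0\})<\tfrac12\operatorname{dist}(x,\partial U).\tag{1}
$$
Then $v$ is continuous in $U$. The interior gradient estimate gives $|\nabla v(x)|\le d\max\{C,\,2\sup v/\operatorname{dist}(x,\partial U)\}$ in $\{v>0\}$. So $v$ is locally Lipschitz, with bounds determined by $C$ and $\sup v$.

**Case S.** The function $g_+$ is subharmonic. Let $H\in C(\overline U)$ be harmonic with $H=g_+$ on $\partial U$. Then $H\in\mathcal S$, so by (b) we need only consider $v\in\mathcal S$ with $v\le H$.

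Such a $v$ equals $g_+$ outside $D=\{v>0\}\cap U$. Define $\tilde v$ by replacing $v$ in $D$ with the classical Perron solution of Laplace's equation with data $g_+|_{\partial D}$. Then $g_+\le\tilde v\le v$, which forces $\tilde v\in C(\overline U)$. By (a) in $D$ and (b) outside $D$, we have $\tilde v\in\mathcal S$.

Harnack's inequality and Lemma 2 with $(r,R)=(\rho/2,\rho)$ show that $\tilde v$ satisfies (1), with $C$ independent of $v$. Hence $u=\inf\tilde v$ is locally Lipschitz. Since $g_+\le u\le H$, it is continuous on $\overline U$ and equals $g_+$ on $\partial U$.

Since $\overline U$ is compact and $\mathcal S$ is closed under minima, $u$ is a uniform limit of members of $\mathcal S$. So $u\in\mathcal S$ by (c). Finally $u=\tilde u$ by minimality, so $u$ is harmonic where it is positive.

**Case L.** Here $0\le u\le g_+$ and $u$ is lower semicontinuous. Since $\mathcal S$ is closed under maxima, whenever $u$ exceeds a constant on a compact set, so does some $v\in\mathcal S$.

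*Harmonicity.* Let $D\Subset\{u>0\}\cap U$ be a ball. Then $g$ is positive and superharmonic in $D$. If $v\in\mathcal S$ is positive on $\overline D$, its harmonic replacement in $D$ lies between $v$ and $g_+$, and belongs to $\mathcal S$ by (a). Thus $u|_D$ is the supremum of a bounded, upward directed family of harmonic functions. It is harmonic by Harnack's principle.

*Proof of (1) for $u$.* If $g\le0$ somewhere in $\overline B_{2\rho}(x)$, then $u(x)\le g(x)\le2\rho\|\nabla g\|_\infty$. Otherwise $g$ is positive and superharmonic in this ball. By Harnack's inequality, $u>m:=c(d)u(x)$ on $\overline B_{\rho/2}(x)$. Choose $v\in\mathcal S$ with $v>m$ there.

Suppose $m\ge\ell(\rho/2,2\rho)\max Q$, and replace $v$ outside $B_{\rho/2}(x)$ by
$$
\max\{v,\ m\,\Gamma_{\rho/2,2\rho}(\cdot-x)_+\}.
$$
The new function equals $v$ near $\overline B_{\rho/2}(x)$, so it is a subsolution by (b) and (d). It lies below $g_+$ by the maximum principle in the annulus, so it belongs to $\mathcal S$. But it is positive in $B_{2\rho}(x)$, where $u$ has a zero. This contradiction shows that $m<\ell(\rho/2,2\rho)\max Q=C\rho$, which gives (1).

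*Boundary values.* Let $x\in\partial U$ and $0<m<g(x)$. Take a small exterior ball $B_r(y)$ touching at $x$. The function $m\,\Gamma_{r,2r}(\cdot-y)_+$ is a subsolution by (d). On $\overline U$ it is at most $m$ and is supported in $\{g>m\}$. So it belongs to $\mathcal S$, and $u(x)\ge m$. Therefore $u=g_+$ on $\partial U$. Lower semicontinuity and $u\le g_+$ now give $u\in C(\overline U)$.

As in Case S, $u$ is a uniform limit of members of $\mathcal S$. They lie below $u$, so $u\in\mathcal S$ by (c). ∎

## 4. Two energy lemmas

The first lemma says that a touching barrier gives a way to lower the energy; compare [FKP, Lemma 3.3].

**Lemma 5 (descent).** *Let $w\ge0$ be continuous and of class $H^1$ near $x\in U$. Suppose $w$ is not a supersolution (resp. subsolution) at $x$. Then for every small $\varepsilon>0$ there is $w'\in w+H^1_0(B_\varepsilon(x))$ with $w'\ge w$ (resp. $0\le w'\le w$) such that*
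$$
|w'-w|\le\varepsilon,\qquad J(w';B_\varepsilon(x))<J(w;B_\varepsilon(x)).
$$

*Proof.* Let $\varphi$ be a barrier touching $w$ strictly at $x$. Choose a ball $D\subset B_\varepsilon(x)$ about $x$ so small that the strict touching and the inequalities defining the barrier hold on $\overline D$. For small $\delta\in(0,\varepsilon)$, put
$$
w'=\max\{w,\varphi+\delta\}\qquad\big(\text{resp. }w'=\min\{w,(\varphi-\delta)_+\}\big)
$$
in $D$, and $w'=w$ elsewhere. Then $|w'-w|\le\delta$, and $w'-w$ is compactly supported in $D$. It is not identically zero; in the second case this uses $x\in\operatorname{spt}w$.

Write $e(w)=|\nabla w|^2+Q^2\mathbf 1_{\{w>0\}}$. We claim that
$$
e(w)-e(w')\ge2\nabla\varphi\cdot\nabla(w-w')\quad\text{a.e. in }D.
$$
Both sides vanish a.e. on $\{w=w'\}$. Elsewhere there are three possibilities.

- Both $w$ and $w'$ are positive. Then $\nabla w'=\nabla\varphi$, and the claim is the convexity of $|\cdot|^2$.
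- $w=0<w'$. Then $\varphi$ is a lower barrier and $\varphi\le0$, so $|\nabla\varphi|>Q$. The claim reads $-|\nabla\varphi|^2-Q^2\ge-2|\nabla\varphi|^2$.
- $w'=0<w$. Then $\varphi$ is an upper barrier and $\varphi\le\delta$, so $|\nabla\varphi|<Q$ if $\delta$ is small. The claim reads $|\nabla w|^2+Q^2\ge2\nabla\varphi\cdot\nabla w$.

This proves the claim. Integrating by parts gives $J(w;D)-J(w';D)\ge2\int_D(w'-w)\Delta\varphi>0$. ∎

The second lemma gives continuity of constrained minimizers. One could instead quote the theory of quasi-minimizers, as in [AFS], but a direct proof is short.

**Lemma 6 (continuity).** *Let $B$ be a ball, and let $z\in H^1_0(B)$ satisfy*
$$
\Big|\int_B\nabla z\cdot\nabla\zeta\Big|\le C\,|\{\zeta\ne0\}|^{1/2}\,\|\nabla\zeta\|_{L^2}\qquad\text{for all }\zeta\in H^1_0(B).\tag{2}
$$
*Then $z$ has a representative that is continuous on $\overline B$ and vanishes on $\partial B$.*

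*Proof.* Let $G_x\ge0$ be the Green function of $B$ with pole $x$, and set $G_x=0$ for $x\in\partial B$. For $x\in B$ we have
$$
G_x(y)+|\nabla G_x(y)|\le C|x-y|^{1-d},\qquad\int_{\{s<G_x<t\}}|\nabla G_x|^2=t-s\quad(0\le s<t).
$$
The identity holds because the flux through each level set is $1$. Put
$$
G_x^t=\min\{G_x,t\},\qquad z_t(x)=\int_B\nabla z\cdot\nabla G^t_x .
$$
For fixed $t$, the map $x\mapsto G_x^t$ on $\overline B$ is bounded in $H^1_0(B)$ and continuous for a.e. convergence, hence weakly continuous. So $z_t\in C(\overline B)$, and $z_t=0$ on $\partial B$. Taking $\zeta=G^{2t}_x-G^t_x$ in (2) gives
$$
|z_{2t}(x)-z_t(x)|\le C\,|\{G_x>t\}|^{1/2}\,t^{1/2}\le C\,t^{-1/(2d-2)} .
$$
Thus $z_{2^k}$ converges uniformly on $\overline B$. For a.e. $x$, Green's formula $z(x)=\int_B\nabla z\cdot\nabla G_x$ holds with an absolutely convergent integral. So the limit equals $z$ a.e. ∎

## 5. Proof of Theorem 1

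Fix $\bar x\in\partial\{u>0\}\cap U$. In Case S we have $g\le u$, and in Case L we have $g\ge u$ on $\operatorname{spt}u$. By Proposition 4, the barrier $g$ cannot touch $u$ at $\bar x$, so $g(\bar x)\ne0$. Choose a ball $B\Subset U$ centered at $\bar x$ such that
$$
g<0\ \text{ on }\overline B\quad\text{(Case S)},\qquad g>0\ \text{ on }\overline B\quad\text{(Case L)}.
$$
Let $B'$ be the concentric ball of half the radius.

Fix $K>\operatorname{Lip}(Q)/\min Q$ and put $\lambda_r=1+Kr$. Then $\lambda_rQ(x)>Q(y)$ whenever $r>0$ and $|x-y|\le r$. For small $r\ge0$, define an obstacle $\psi_r$, an admissible class $\mathcal K_r$ and a set $E$ by
$$
\begin{array}{llll}
\text{Case S:}&\psi_r(x)=\lambda_r^{-1}\min_{\overline B_r(x)}u,&\mathcal K_r=\{w\in\psi_r+H^1_0(B):0\le w\le\psi_r\},&E=\emptyset;\\[4pt]
\text{Case L:}&\psi_r(x)=\lambda_r\max_{\overline B_r(x)}u,&\mathcal K_r=\{w\in\psi_r+H^1_0(B):w\ge\psi_r\},&E=\operatorname{spt}u.
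\end{array}
$$
In a fixed neighborhood of $\overline B$, the $\psi_r$ are uniformly Lipschitz and $|\psi_r-u|\le Cr$. In particular $\psi_0=u$. Up to a constant factor, $\psi_r$ is a continuous infimum or supremum of translates of $u$. So it is superharmonic in $\{\psi_r>0\}$ in Case S, and subharmonic in Case L.

We minimize over $\mathcal K_r$ the energy
$$
F(w)=\int_B|\nabla w|^2+Q^2\mathbf 1_{E\cup\{w>0\}} .
$$
For $r>0$ we have $\psi_r>0$ on $E\cap B$, so $F=J(\cdot\,;B)$ on $\mathcal K_r$. The set $E$ matters only at $r=0$, where it spares us from proving that the free boundary has measure zero. Both terms of $F$ are weakly lower semicontinuous in $H^1(B)$, so minimizers exist by the direct method.

### Step 1. Minimizers satisfy one viscosity inequality

*Claim. For $r\ge0$, every minimizer $w$ over $\mathcal K_r$ is continuous on $\overline B$ and equals $\psi_r$ on $\partial B$. In $B$ it is a subsolution in Case S and a supersolution in Case L.*

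Given $\zeta\in H^1_0(B)$, compare $w$ with $\min\{(w+\zeta)_+,\psi_r\}$ in Case S, or with $\max\{w+\zeta,\psi_r\}$ in Case L. The competitor equals $w$ on $\{\zeta=0\}$, and its gradient is a.e. one of $\nabla(w+\zeta)$, $\nabla\psi_r$ and $0$. Hence
$$
0\le2\int_B\nabla w\cdot\nabla\zeta+\int_B|\nabla\zeta|^2+C\,|\{\zeta\ne0\}| .
$$
Replacing $\zeta$ by $t\zeta$ and optimizing over $t\in\mathbb R$ shows that $w$ satisfies inequality (2). So does the Lipschitz function $\psi_r$, by Cauchy–Schwarz. Lemma 6 applied to $z=w-\psi_r$ gives the continuity and the boundary values.

In Case S, $F=J$ and the downward perturbations of Lemma 5 are admissible, so $w$ is a subsolution. In Case L the upward perturbations are admissible, and $F(w')-F(w)\le J(w';B)-J(w;B)$ whenever $w'\ge w$. So $w$ is a supersolution.

### Step 2. The only minimizer for $r=0$ is $u$

Let $w$ minimize $F$ over $\mathcal K_0$, and extend it by $u$ outside $B$. By Step 1, $w\in C(\overline U)\cap H^1_{\rm loc}(U)$. It suffices to show that $w\in\mathcal S$, since extremality and the constraint then give $w=u$.

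*Case S.* Where $w(x)=u(x)$, $w$ is a supersolution by (b). Where $w(x)<u(x)$, we have $x\in B$ and small upward perturbations near $x$ are admissible, so $w$ is a supersolution by Lemma 5. Also $w\ge g_+$, since $g<0$ in $B$. Thus $w\in\mathcal S$.

*Case L.* Suppose $w$ is not a subsolution at some $x\in U\cap\operatorname{spt}w$. By (b), either $w(x)>u(x)$ or $x\notin E$. Take $w'\le w$ from Lemma 5, with $\varepsilon$ small.

- If $w(x)>u(x)$, then $w\ge w'>u\ge0$ in $B_\varepsilon(x)$.
- If $x\notin E$, then $B_\varepsilon(x)$ misses $E$, and $u=0$ there.

In either case $u\le w'\le w$. So $w'=u$ outside $B$ and $w'\in\mathcal K_0$, even if $x\in\partial B$. In either case, too, the positivity sets of $w$ and $w'$ agree on $E$. Hence $F(w')-F(w)=J(w';B)-J(w;B)<0$, a contradiction.

So $w$ is a subsolution, and in particular it is subharmonic. Since $g$ is superharmonic in $B$ and $w=u\le g$ on $\partial B$, we get $w\le g$ in $B$. Thus $w\in\mathcal S$.

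**Proof of (i) and (iii).** For $v\in\mathcal K_0$ we have $J(v;B)-J(u;B)\ge F(v)-F(u)\ge0$, which is (iii). Proposition 4 gives one of the two viscosity conditions for $u$. Step 1 with $r=0$ gives the other near each free boundary point. Near any other point, $u$ is either zero or positive and harmonic. This proves (i).

### Step 3. Minimizers for $r>0$ are stationary

Let $r>0$ be small, let $w_r$ be a minimizer over $\mathcal K_r$, and put $\chi_r=\mathbf 1_{\{w_r>0\}}$. Write
$$
(f,h)=(w_r,\psi_r)\ \text{ in Case S},\qquad (f,h)=(\psi_r,w_r)\ \text{ in Case L}.
$$
Then $f\le h$. By Step 1, $f$ is subharmonic and $h$ is superharmonic in $\{h>0\}$. Moreover,
$$
h>0\quad\text{on }B'\cap\operatorname{spt}f.\tag{3}
$$
In Case S this is Lemma 3 with $(a,b,\lambda)=(w_r,u,\lambda_r)$. In Case L, each point of $B'\cap\operatorname{spt}\psi_r$ lies in a ball $\overline B_r(x_0)\subset B$ with $x_0\in\operatorname{spt}u$, and we apply Lemma 3 with $(a,b,\lambda)=(u,w_r,\lambda_r)$.

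Let $\xi\in C_c^\infty(B';\mathbb R^d)$ and $\Phi_t=\mathrm{id}+t\xi$. We claim that
$$
J(w_r\circ\Phi_t^{-1};B)\ge J(w_r;B)\qquad\text{for small }|t|.\tag{4}
$$
The contact set $Z=B'\cap\operatorname{spt}f\cap\{f=h\}$ is closed in $B'$. By (3) and the strong maximum principle it is also open. So there are two possibilities.

- $Z=B'$. Then $w_r$ is positive and harmonic in $B'$, and (4) is Dirichlet's principle.
- $Z=\emptyset$. Then $f<h$ on the compact set $\operatorname{spt}f\cap\operatorname{supp}\xi$, so $f\le h\circ\Phi_t^{\pm1}$ there for small $|t|$. This inequality also holds at all other points, where $f=0$ or $\Phi_t=\mathrm{id}$. Hence $w_r\circ\Phi_t^{-1}\in\mathcal K_r$, and (4) follows from minimality.

By a change of variables, the left side of (4) equals
$$
\int_B\Big(\big|(D\Phi_t)^{-T}\nabla w_r\big|^2+\chi_r\,Q^2\circ\Phi_t\Big)\det D\Phi_t .
$$
Since $Q^2$ is Lipschitz, Rademacher's theorem and dominated convergence allow us to differentiate at $t=0$. We obtain
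$$
\delta J(w_r,\chi_r)[\xi]=0\qquad\text{for all }\xi\in C_c^\infty(B';\mathbb R^d).\tag{5}
$$

### Step 4. The limit $r\to0$

Let $\chi=\mathbf 1_{E\cup\{u>0\}}$, which is the function in (ii), and let $r\to0$ along a sequence. We first show that
$$
\limsup F(\psi_r)\le F(u).\tag{6}
$$
We have $\mathbf 1_{\{\psi_r>0\}}\to\chi$ pointwise, and the gradients $\nabla\psi_r$ are uniformly bounded. At a.e. point $x$ of $\{u>0\}$,
$$
|\nabla\psi_r(x)|\le\lambda_r\sup_{B_{2r}(x)}|\nabla u|\longrightarrow|\nabla u(x)| .
$$
It remains to see that $\int_{B\cap\{u=0\}}|\nabla\psi_r|^2\to0$. In Case S, $\psi_r$ vanishes on $\{u=0\}$. In Case L, $\psi_r<\varepsilon:=2Cr$ there. Let $\eta\ge0$ be a fixed cutoff equal to $1$ on $B$. Testing $\Delta\psi_r\ge0$ with $\eta\min\{\psi_r,\varepsilon\}$ gives
$$
\int_{\{\psi_r<\varepsilon\}}\eta\,|\nabla\psi_r|^2\le\varepsilon\int|\nabla\eta|\,|\nabla\psi_r|\longrightarrow0 .
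$$
This proves (6).

Since $F(w_r)\le F(\psi_r)$ and $w_r-\psi_r\in H^1_0(B)$, a subsequence of $w_r$ converges weakly in $H^1(B)$ and a.e. to some $w\in\mathcal K_0$. By (6),
$$
F(w)\le\liminf F(w_r)\le\limsup F(w_r)\le F(u).
$$
Step 2 now gives $w=u$, and therefore $F(w_r)\to F(u)$.

Each of the two terms of $F$ is lower semicontinuous, so each converges. Convergence of the first gives $\nabla w_r\to\nabla u$ in $L^2(B)$. Convergence of the second, together with $\liminf\chi_r\ge\chi$ a.e., gives $\chi_r\to\chi$ in $L^1(B)$. Passing to the limit in (5), we get
$$
\delta J(u,\chi)[\xi]=0\qquad\text{for all }\xi\in C_c^\infty(B';\mathbb R^d).
$$

**Proof of (ii).** We have proved the identity near each free boundary point. Near any other point of $U$, either $u=\chi=0$, or $\chi=1$ and $u$ is positive and harmonic. The identity is trivial in the first case and follows from Dirichlet's principle, as in Step 3, in the second. Since $\delta J$ is linear in $\xi$, a partition of unity gives the identity for all $\xi\in C_c^\infty(U;\mathbb R^d)$. Mollification extends it to $\xi\in C_c^{0,1}(U;\mathbb R^d)$. This completes the proof of Theorem 1. ∎
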